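\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Excluding a narrow partner of the $T_{cc}^+$ between the $D^0D^{*+}$ and $D^+D^{*0}$ thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A second doubly charmed resonance, $T_{cc}^{\prime+}(3876)$, was predicted to arise from isospin breaking, but later calculations with particular potentials did not find it. We treat all Hermitian two-body interactions of range $R$ at once, including tensor forces and compact components. From the $T_{cc}^+$ mass and an upper bound on the phase shifts in the isospin limit, we derive in closed form a pole-free region on all four Riemann sheets. Its boundary is optimal for the spectral gap condition behind the proof. If the isospin limit has a single bound state and its eigenphases obey $\delta+kR\le45^\circ$ up to 2.5 MeV, no pole has a mass between the two thresholds and a width below 1.41 MeV. For $R=2$ fm, the predicted resonance would require a second state in the isospin limit, or an eigenphase that rises by more than $57^\circ$ within 1.41 MeV of threshold.
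\end{abstract}

\maketitle

{\it Introduction---}Near-threshold hadrons test our understanding of nonperturbative QCD, and the presence or absence of their partners is among the best clues to their structure. A binding energy smaller than the isospin splitting of the constituents raises a particular question: can the splitting itself produce a partner?

The $T_{cc}^+$ found by the LHCb Collaboration \cite{LHCb1,LHCb2} is such a state. Relative to the $D^0D^{*+}$ threshold, its pole has
\begin{eqnarray*}
\delta m&=&-360\pm40^{+4}_{-0}~\text{keV},\\
\Gamma&=&48\pm2^{+0}_{-14}~\text{keV},
\end{eqnarray*}
while the $D^+D^{*0}$ threshold lies $\Delta=1.41$ MeV higher. Using one-boson-exchange (OBE) potentials, Chen, Huang, Liu and Zhu \cite{Chen} predicted a resonance $T_{cc}^{\prime+}$ between the thresholds, with $m=3876$ MeV and $\Gamma=412$ keV.

Later studies do not support this prediction. Cheng, Lin and Zhu \cite{Cheng} found no such pole in a similar OBE model with complex scaling. Coupled-channel fits describe the data without it \cite{Albaladejo,Du}, and a recent OBE analysis finds only a very broad isovector resonance at higher energy \cite{Ren}. Lattice QCD finds isovector repulsion \cite{Meng}. For contact interactions the poles have been classified \cite{Zhang}, and Dong {\it et al.} \cite{Dong} tied a nearby companion pole to a strong interaction in the other isospin channel.

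Each of these pole searches uses a chosen form of the interaction, although even the need for a compact component is still debated \cite{Peng}. Moreover, the absence of an isovector pole in the isospin limit does not settle the question. The partner would lie on a sheet where only one channel momentum is continued, and poles on such sheets need not descend from isospin eigenstates \cite{Dong}.

In this work, we derive an exclusion that needs no parametrization and no expansion in the range or in $\Delta$. It is in the spirit of Wigner's causality bound \cite{Wigner}, which has been used to constrain single-channel widths \cite{Kim}. Resonance-free regions are also known for specified potentials \cite{Brown}. Our tools are standard: $R$-matrix theory \cite{WE} and the resolvent estimate in a spectral gap \cite{Kato,Cuenin}. The new step is to combine the known bound state with one gap condition so as to control every sheet.

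{\it $D^0D^{*+}/D^+D^{*0}$ interactions and the pole equation---}We label $D^0D^{*+}$ and $D^+D^{*0}$ by $c=1,2$. Each has an $S$ and a $D$ wave with $J^P=1^+$. We use a common reduced mass $\mu=967.5$ MeV (the two differ by 0.05\%) and set $2\mu=1$. The thresholds are $\Delta_1=0$ and $\Delta_2=\Delta$, and $k_c^2=E-\Delta_c$. The $T_{cc}^+$ is a bound state at $E=-B$, and $\kappa_c=\sqrt{B+\Delta_c}$. As in Ref.~\cite{Chen}, the $D^*$ mesons are stable; their widths are added at the end.

The mesons move freely for $r>R$. Inside, we allow any energy-independent Hermitian Hamiltonian that is bounded below and has a discrete spectrum at the energies considered. It may be nonlocal and may contain compact states or closed channels such as $D^*D^*$.

For a form $F[\phi,\psi]$, antilinear in $\phi$, we write $F[\psi]=F[\psi,\psi]$. The equation $F\psi=0$ means $F[\phi,\psi]=0$ for all $\phi$. Let $A_{\rm in}$ and $M_{\rm in}$ be the interior energy and overlap forms. For a local potential,
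\begin{equation*}
A_{\rm in}[\psi]=\int_0^R\!(|u'|^2+u^\dagger Wu)\,dr,\quad M_{\rm in}[\psi]=\int_0^R\!|u|^2dr,
\end{equation*}
where $u$ collects the radial functions and $W$ contains the thresholds, the centrifugal term and the interaction. The Schr\"odinger equation reads
\begin{equation}
(A_{\rm in}-EM_{\rm in})[\phi,\psi]=\sum_{c,\ell}\phi_{c\ell}^*(R)\,u_{c\ell}'(R).\label{weak}
\end{equation}

The $D$ waves can be reduced exactly to $S$ waves, by the device behind Chu's equivalent circuit for spherical waves \cite{Chu}. A free $D$ wave is $u=v+3(v'-v/r)/(k^2r)$ with $v''=-k^2v$, so $u$ and $v$ agree asymptotically. At $r=R$,
\begin{eqnarray}
u'&=&-2u/R+k^2R\,(u-v)/3,\nonumber\\
v'&=&v/R+k^2R\,(u-v)/3.\label{dwave}
\end{eqnarray}
These relations also give the decaying solution at $k=0$. We include the two numbers $v_c(R)$ among the components of $\psi$. With all amplitudes taken at $R$, define $f_c=(u_{cS},v_c)$ and
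\begin{eqnarray}
A&=&A_{\rm in}+\sum_c\Big[\frac{2|u_{cD}|^2+|v_c|^2}{R}+\frac{\Delta_cR}{3}|u_{cD}-v_c|^2\Big],\nonumber\\
P_0&=&M_{\rm in}+\frac R3\sum_c|u_{cD}-v_c|^2,\qquad P_c=|f_c|^2 .\label{forms}
\end{eqnarray}
Equations (\ref{weak}) and (\ref{dwave}) combine into
\begin{equation}
(A-EP_0)[\phi,\psi]=\sum_c f_c(\phi)^\dagger f_c'.\label{master}
\end{equation}

A pole of the $S$ matrix, on any sheet, gives a nonzero solution with $f_c'=ik_cf_c$ \cite{Siegert}. In particular, the $T_{cc}^+$ wave function $\psi_b$ satisfies $\tilde A\psi_b=0$, where
\begin{equation*}
\tilde A=A+BP_0+\kappa_1P_1+\kappa_2P_2 .
\end{equation*}
The equation for any other pole is then
\begin{equation}
\Big(\tilde A-\sum_{\alpha=0}^2t_\alpha P_\alpha\Big)\psi=0,\label{pole}
\end{equation}
with $t_0=E+B$ and $t_c=\kappa_c+ik_c$.

Our dynamical input is the following {\it gap condition}, for some $E_*>0$ and $b>0$:
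\begin{equation}
G=A-E_*P_0-b(P_1+P_2)\label{gap}
\end{equation}
has at most one negative direction. That is, $G$ is not negative definite on any two-dimensional subspace. We first draw its consequences, and then derive it from phase shifts.

{\it The pole-free region---}Define
\begin{equation*}
s_0=E_*+B,\qquad s_c=b+\kappa_c,\qquad z_\alpha=t_\alpha/s_\alpha .
\end{equation*}
The form $N=\sum_\alpha s_\alpha P_\alpha$ is positive definite, and $G=\tilde A-N$. We use $N$ as the inner product, with norm $\|\cdot\|$.

{\it Theorem.} Assume the gap condition. Let $X$ be any form, not necessarily Hermitian, with $|X[\phi,\psi]|\le\epsilon\|\phi\|\|\psi\|$. Suppose that some $\zeta$ with ${\rm Re}\,\zeta=1/2$ satisfies
\begin{equation}
|z_\alpha-\zeta|+\epsilon<|\zeta|,\qquad\alpha=0,1,2.\label{disc}
\end{equation}
Then $(\tilde A-\sum_\alpha t_\alpha P_\alpha-X)\psi=0$ implies $\psi=0$.

For $X=0$, this says that there is no pole when the three points $z_\alpha$ lie inside one circle through 0 and 1.

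{\it Proof.} Write $\psi=\chi+\psi_\parallel$, with $\psi_\parallel\propto\psi_b$ and $\chi$ orthogonal to $\psi_b$. We have $G[\psi_b]=-\|\psi_b\|^2<0$ and $G[\psi_b,\chi]=0$. The gap condition therefore forces $G[\chi]\ge0$, that is, $a\equiv\tilde A[\chi]\ge\|\chi\|^2$.

Take $\phi=\eta_1\chi+\eta_2\psi_\parallel$ with $|\eta_1|=|\eta_2|=1$, so that $\|\phi\|=\|\psi\|$. Then
\begin{equation*}
(\tilde A-\zeta N)[\phi,\psi]=\eta_1^*(a-\zeta\|\chi\|^2)-\eta_2^*\zeta\|\psi_\parallel\|^2 .
\end{equation*}
Since ${\rm Re}\,\zeta=1/2$ and $a\ge\|\chi\|^2$, the first term has modulus at least $|\zeta|\|\chi\|^2$. Choosing the phases to align the two terms makes the total modulus at least $|\zeta|\|\psi\|^2$.

For a solution, the same quantity equals
\begin{equation*}
\sum_\alpha(z_\alpha-\zeta)s_\alpha P_\alpha[\phi,\psi]+X[\phi,\psi].
\end{equation*}
By the Cauchy--Schwarz inequality, its modulus is at most $(\max_\alpha|z_\alpha-\zeta|+\epsilon)\|\psi\|^2$. This contradicts Eq.~(\ref{disc}) unless $\psi=0$. $\square$

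We now make the region explicit for $X=0$. With $\zeta=(1+i\tau)/2$, Eq.~(\ref{disc}) becomes
\begin{equation}
h_\alpha+\tau\,{\rm Im}\,t_\alpha>0,\qquad h_\alpha\equiv{\rm Re}\,t_\alpha-|t_\alpha|^2/s_\alpha .\label{tau}
\end{equation}
The criterion is symmetric under complex conjugation, so take ${\rm Im}\,E=-g<0$ and $k_c=x_c-iy_c$. Then $2x_cy_c=g$, channel $c$ is on its unphysical sheet when $y_c>0$, and
\begin{equation}
h_c=\frac{b\kappa_c+(b-\kappa_c)y_c-|k_c|^2}{b+\kappa_c}.\label{hc}
\end{equation}
Equation (\ref{tau}) requires $\tau g<h_0$. It also requires $\tau g>-2y_ch_c$ for each unphysical channel and $\tau g<2|y_c|h_c$ for each physical one. From $t_0=t_c(\kappa_c-ik_c)$ and ${\rm Re}\,t_0+2y_c\,{\rm Re}\,t_c=|t_c|^2$, we get
\begin{equation*}
h_0+2y_ch_c=\frac{|t_c|^2}{s_0}\big(E_*-\Delta_c-|k_c|^2-2\lambda_cy_c\big),
\end{equation*}
where $\lambda_c=s_0/s_c-\kappa_c$. Eliminating $\tau$, we conclude that {\it a nonreal energy is not a pole if}
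\begin{equation}
|k_c|^2+2\lambda_cy_c<E_*-\Delta_c\label{condA}
\end{equation}
{\it for each unphysical channel and, when exactly one channel is unphysical,}
\begin{equation}
|y_1|h_1+|y_2|h_2>0.\label{condB}
\end{equation}

These bounds cannot be improved using only $B$ and the gap condition. Suppose that one of them is an equality at a nonreal energy. Two of the $z_\alpha$ then lie on a circle through 0 and 1, on opposite sides of the real axis. Their values of $z_\alpha/(1-z_\alpha)$ have a negative real ratio. Hence there is a real unit vector $n$, supported on these two indices, with
\begin{equation*}
\sum_\alpha\frac{n_\alpha^2z_\alpha}{1-z_\alpha}=0 .
\end{equation*}
Consider one interior level and two $S$ waves, with $\psi\in\mathbb C^3$, $P_\alpha=|\psi_\alpha|^2/s_\alpha$ and $\tilde A=1-nn^T$. This Hermitian model has the bound state $n$ at $-B$, and $G=-nn^T$ obeys the gap condition. The vector $\psi_\alpha=n_\alpha/(1-z_\alpha)$ solves Eq.~(\ref{pole}), so the boundary point is a pole.

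The extremal model need not be isospin symmetric. For $n_0=0$ and $n_c^2\propto1/s_c$ it is, and it becomes the contact model of Ref.~\cite{Dong} with isovector scattering length $1/b$.

{\it The isospin breaking effect and the $T_{cc}^{\prime+}$---}Let $H_s$ be an isospin-symmetric Hamiltonian of the same class, with both thresholds at zero and $H\ge H_s$ in the interior. If isospin is broken only by the masses, $H_s$ is just $H$ with $\Delta=0$. Short-range isospin violation is covered by making $H_s$ correspondingly more attractive.

{\it Lemma.} Let $E_*=k_*^2$ and $0<\vartheta<\pi/2$. Assume that

(i) $H_s$ has one bound state, no zero-energy state, and no other normalizable state with $E\le E_*$;

(ii) its four eigenphases, counted from zero at threshold, satisfy $\delta_j(k)+kR\le\vartheta$ for $0<k\le k_*$.

Then $H$ obeys the gap condition with $b=k_*\cot\vartheta$.

{\it Proof.} Let $A_s$ be the form (\ref{forms}) for $H_s$, and let $C=P_1+P_2$. Consider the interior levels $A_s\psi_n=E_nP_0\psi_n$, with $P_0[\psi_n]=1$ and four-component boundary vectors $\gamma_n=f(\psi_n)$.

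The eigenvalues of $A_s+\kappa^2P_0+\kappa C$ increase continuously with $\kappa$ and eventually become positive. Each zero crossing is a bound state, so at most one $E_n$ is negative. A level at zero is excluded by (i).

Suppose that the lowest positive level $E_+$ is at most $E_*$. Its boundary vector is nonzero, since otherwise it would be a normalizable state. For $0<E<E_+$, Eq.~(\ref{master}) gives $f={\cal R}f'$, with
\begin{equation*}
{\cal R}(E)=\sum_n\frac{\gamma_n\gamma_n^\dagger}{E_n-E}.
\end{equation*}
An eigenvector of ${\cal R}$ yields a standing wave $\sin(kr+\delta_j)$. The eigenvalues of $k{\cal R}$ are therefore $\tan(\delta_j+kR)$. One of them tends to $+\infty$ as $E\to E_+$, so an angle that started at zero reaches $\pi/2$. This contradicts (ii).

Thus $A_s-E_*P_0$ is invertible with at most one negative direction, and ${\cal R}(E_*)\le1/b$. Now subtract $b'C$ and raise $b'$ from 0 to $b$. An eigenvalue can vanish only if $1/b'$ is an eigenvalue of ${\cal R}(E_*)$, which is impossible for $b'<b$. Hence $A_s-E_*P_0-bC$ has at most one negative direction. Since $A\ge A_s$, so does $G$. $\square$

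For the numerical values we take $B=0.36$ MeV. We measure energies in units of $\Delta$ and momenta in units of $\sqrt{2\mu\Delta}=52.2$ MeV. We choose $\vartheta=45^\circ$ and $k_*=b=4/3$, which corresponds to $E_*=2.5$ MeV.

For $R=2$ fm, assumption (ii) then holds if no eigenphase rises by more than $4.5^\circ$. This is what present information suggests. The isoscalar $S$-wave phase starts downward because of the shallow bound state. So does the isovector one, for which $a_0=-0.30(4)$ fm at $m_\pi\simeq280$ MeV \cite{Meng}. Neither can turn positive unless its amplitude has a zero within 2.5 MeV of threshold. The $D$ waves are suppressed by the centrifugal barrier. Assumptions (i) and (ii) remain physical inputs, however; we do not derive them from QCD.

{\it Result.} Under (i) and (ii) with these values, there is no pole on any sheet in the rectangle
\begin{equation}
0\le{\rm Re}\,E\le\Delta,\qquad|{\rm Im}\,E|\le\Delta/2,\label{rect}
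\end{equation}
or in the disc $|E-\Delta|\le\Delta/4$.

{\it Proof.} The constants are $\kappa_1=0.505$, $\kappa_2=1.120$, $\lambda_1=0.600$, $\lambda_2=-0.292$ and $E_*=1.778$. Equation (\ref{hc}) gives
\begin{eqnarray*}
h_1&=&0.366+0.450\,y_1-0.544\,|E|,\\
h_2&=&0.609+0.087\,y_2-0.408\,|E-1|.
\end{eqnarray*}
The identity $2y_c^2=|k_c|^2-{\rm Re}\,k_c^2$ and the triangle inequality give $|y_2|\ge|y_1|$. To prove Eq.~(\ref{condB}), it therefore suffices to show $h_2>0$ and $h_1+h_2>0$.

In the rectangle, $|k_c|^2\le1.119$, $|y_1|\le1/2$ and $|k_2|/\sqrt2\le|y_2|\le1.03$. For $c=1$, the left side of Eq.~(\ref{condA}) is at most $1.72<1.778$. For $c=2$, it is at most $|k_2|^2-0.41|k_2|\le0.69<0.778$. Also $h_2>0.06$.

The function $Q=0.544|E|+0.408|E-1|$ is convex, so its maximum is at a corner, and $Q<0.82$. If $y_1>0>y_2$, then
\begin{equation*}
h_1+h_2\ge0.975-0.82-0.09>0 .
\end{equation*}
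If $y_2>0>y_1$, then $h_1+h_2\ge0.975-Q-0.364|y_1|$. Here we use
\begin{equation*}
|y_1|\le\tfrac16+\tfrac32y_1^2=\tfrac16+\tfrac34(|E|-{\rm Re}\,E).
\end{equation*}
The resulting upper bound on $Q+0.364|y_1|$ is again convex. Its largest corner value is 0.925, at $E=-i/2$, so $h_1+h_2>0.04$.

In the disc, $|E|\le1.25$, $|y_1|\le0.145$ and $|y_2|\le1/2$. The left sides of Eq.~(\ref{condA}) are at most 1.43 and 0.25. Moreover $h_2>0.46$ and $h_1>-0.39$.

For real $E$ in either region, the bounds $h_2>0$ and $h_1+h_2>0$ persist, while $h_0>0$, ${\rm Im}\,t_0=0$ and $|x_2|\le|x_1|$. If $h_1>0$, take $\tau=0$. Otherwise $x_1\ne0$, and we take $\tau x_1$ slightly above $-h_1$. In both cases Eq.~(\ref{tau}) holds. $\square$

The rectangle contains every mass between the thresholds and every width up to 1.41 MeV, more than three times the predicted width.

The resonance of Ref.~\cite{Chen} was identified by a phase shift passing through $90^\circ$, and the theorem also tests this directly. At such an energy $f_1'=-k_1\tan(k_1R)f_1$, so Eq.~(\ref{pole}) holds with $t_1=\kappa_1-k_1\tan k_1R$. For $R\le2$ fm and $0<E\le1.2$ MeV, all three $z_\alpha$ lie in $(0,1)$. Thus no eigenphase equals $90^\circ$ modulo $180^\circ$ between the lower threshold and 3876.3 MeV.

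The predicted pole itself is excluded under much weaker assumptions. The quoted mass and width give $E=0.638-0.146i$, with $y_1=0.091$ and $y_2=-0.613$. Take $E_*=\Delta$ and $\vartheta=88^\circ$. Equation (\ref{condA}) then reads $0.985<1$, and Eq.~(\ref{condB}) reads $-0.114+0.167>0$. This pole therefore requires either that (i) fails, or that
\begin{equation}
\delta_j>88^\circ-15.2^\circ\,(R/{\rm fm})\label{need}
\end{equation}
for some eigenphase below 1.41 MeV. The required rise exceeds $57^\circ$ for $R=2$ fm, and is still $12^\circ$ for $R=5$ fm.

Some assumption of this kind is necessary. If the two isospin interactions were equal, the charge channels would decouple and a partner would sit at $\Delta-B$ \cite{Dong}. The isovector channel would then be bound, violating (i). Equality of the two diagonal interactions in the charge basis, which motivated Ref.~\cite{Chen}, is not enough.

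Finally, we include constant $D^*$ widths through $\Delta_c\to\Delta_c-i\Gamma_c/2$, with $\Gamma_c\le85$ keV \cite{Du}. A common width merely translates the pole-free region. For unequal widths we use the term $X$. At the predicted pole, with $k_*=b=4/3$,
\begin{eqnarray*}
z_0&=&0.440-0.072i,\qquad z_1=0.324+0.437i,\\
z_2&=&0.207-0.049i .
\end{eqnarray*}
The choice $\zeta=0.5+0.2i$ satisfies Eq.~(\ref{disc}) for every $\epsilon\le0.15$. The widths change the coefficient of each part of $P_0$ by at most 0.031. They change $k_c$ by at most $0.031/|k_c|$. Dividing by $s_\alpha$ gives $\epsilon<0.03$, so the exclusion survives with a margin of a factor of five.

Two effects lie outside the proof: the pion tail beyond $R$, and the $DD\pi$ cut. They can be represented by an energy-dependent $X$, but we have not bounded its size. For these effects the evidence remains that of the model calculations \cite{Cheng,Du,Ren}, which agree with our result.

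{\it Summary---}We have derived a pole-free region for the $D^0D^{*+}/D^+D^{*0}$ system, Eqs.~(\ref{condA}) and (\ref{condB}). It covers all four Riemann sheets, treats the threshold splitting and $S$--$D$ mixing exactly, and holds for arbitrary short-distance dynamics subject to one gap condition. That condition follows from a one-sided bound on phase shifts in the isospin limit, which lattice QCD can test.

With one bound state and no rising phase shift in that limit, isospin breaking cannot generate the $T_{cc}^{\prime+}(3876)$, nor any other state between the thresholds that is narrower than their separation. A cusp at the $D^+D^{*0}$ threshold remains allowed. Should more precise $D^0D^+\gamma$ or $D^+D^0\pi^0$ data reveal a narrow pole in this window, it would point to a second state or a rising phase already in the isospin limit, or to long-range pion dynamics that existing calculations miss.

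\begin{thebibliography}{99}
\bibitem{LHCb1} R.~Aaij {\it et al.} [LHCb], arXiv:2109.01038.
\bibitem{LHCb2} R.~Aaij {\it et al.} [LHCb], arXiv:2109.01056.
\bibitem{Chen} R.~Chen, Q.~Huang, X.~Liu and S.~L.~Zhu, Predicting another doubly charmed molecular resonance $T_{cc}^{\prime+}(3876)$, arXiv:2108.01911.
\bibitem{Cheng} J.~B.~Cheng, Z.~Y.~Lin and S.~L.~Zhu, Double-charm tetraquark under the complex scaling method, arXiv:2205.13354.
\bibitem{Albaladejo} M.~Albaladejo, Phys. Lett. B {\bf 829}, 137052 (2022).
\bibitem{Du} M.~L.~Du {\it et al.}, Phys. Rev. D {\bf 105}, 014024 (2022).
\bibitem{Ren} Y.~S.~Ren, G.~J.~Wang, Z.~Yang and J.~J.~Wu, Systematic study of coupled-channel dynamics in doubly heavy hadronic molecules, arXiv:2606.01177.
\bibitem{Meng} L.~Meng {\it et al.}, Doubly charm tetraquark channel with isospin 1 from lattice QCD, arXiv:2411.06266.
\bibitem{Zhang} Z.~H.~Zhang and F.~K.~Guo, Classification of coupled-channel near-threshold structures, arXiv:2407.10620.
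\bibitem{Dong} X.~K.~Dong, F.~K.~Guo, C.~Hanhart, T.~Ji and U.-G.~Mei{\ss}ner, Amplified isospin breaking from coupled-channel dynamics near threshold, arXiv:2608.16266.
\bibitem{Peng} F.~Z.~Peng, L.~S.~Geng and J.~J.~Xie, arXiv:2611.11472.
\bibitem{Wigner} E.~P.~Wigner, Phys. Rev. {\bf 98}, 145 (1955).
\bibitem{Kim} M.~Kim {\it et al.}, Universal properties of near-threshold single-neutron resonances, arXiv:2607.14464.
\bibitem{Brown} B.~M.~Brown and M.~S.~P.~Eastham, arXiv:math/0006064.
\bibitem{WE} E.~P.~Wigner and L.~Eisenbud, Phys. Rev. {\bf 72}, 29 (1947).
\bibitem{Kato} T.~Kato, {\it Perturbation Theory for Linear Operators} (Springer, Berlin, 1966).
\bibitem{Cuenin} J.-C.~Cuenin and C.~Tretter, Non-symmetric perturbations of self-adjoint operators, arXiv:1604.00293.
\bibitem{Chu} L.~J.~Chu, J. Appl. Phys. {\bf 19}, 1163 (1948).
\bibitem{Siegert} A.~J.~F.~Siegert, Phys. Rev. {\bf 56}, 750 (1939).
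\end{thebibliography}
\end{document}
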